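\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\1{{\mathbf{1}}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}

\begin{document}

\title{Linearity and Superadditivity of the\\ Choquet Integral on Ordered Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ordered set systems on which the Monge algorithm computes the Choquet integral of Faigle and Grabisch are determined. They are the systems on which the integral is linear in the valuation, and they are characterized by two exchange properties that can be checked in polynomial time. Lov\'asz' characterization of superadditive integrals is then extended to all valuations on all intersection systems, by an explicit list of polynomially many inequalities. This extension is sharp: if consecutiveness or the lattice axiom is dropped, superadditivity becomes coNP-complete, even when the Monge algorithm remains correct. Wherever the algorithm is correct, superadditivity can be tested on sums of $r$ indicator functions, where $r$ is the largest size of a feasible set. The bound $r$ is optimal in general, while two indicator functions suffice in the consecutive case.
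\end{abstract}

\section{Introduction}
The Choquet integral \cite{cho} on the subsets of a finite set $N$ has three basic features. It is linear in the set function, it is computed by a greedy algorithm, and it is superadditive exactly when the set function is supermodular (Lov\'asz \cite{lov}). Faigle and Grabisch \cite{FG} defined a Choquet integral for any partially ordered family $\cF$ of subsets of $N$. They proved that the first two features persist on so-called intersection systems \cite[Theorem~3]{FG}. They recovered the third for capacities on union-closed families \cite[Theorem~5]{FG}, and pointed out that no combinatorial characterization of superadditivity was known for general ordered systems.

The closest related work is of three kinds. The two-phase greedy algorithms of Frank \cite{fra} and of Faigle and Peis \cite{FP} rest on sufficient conditions of lattice type (see also the ranking model in \cite{FKP}). Exact characterizations of greedily solvable packing problems are known under stronger demands on the algorithm: Hoffman, Kolen and Sakarovitch \cite{HKS} admit arbitrary upper bounds on the variables, and Hoffman and Tucker \cite{HT} admit every order of the variables. Either demand already excludes the family of all non-empty subsets of a three-element set. Finally, criteria of Lov\'asz' type are known for particular structures, notably the communication structures of Faigle, Grabisch and Heyne \cite{FGH} and the convex geometries treated by Kashiwabara and Okamoto \cite{KO}.

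Our purpose is to replace the sufficient conditions of \cite{FG} by exact ones, and to find out how far Lov\'asz' theorem can be carried.

Section~2 recalls the model. In Section~3, we characterize, among all ordered systems, those on which the Monge algorithm computes the integral (Theorem~\ref{t.monge}). We call them Monge systems. They need not be consecutive, and they need not possess meets. Section~4 characterizes superadditivity for arbitrary valuations on arbitrary intersection systems, by at most $\sum_{F\in\cF}\binom{|F|}{2}$ linear inequalities (Theorem~\ref{t.local}). Section~5 gives a criterion that is valid on all Monge systems (Theorem~\ref{t.test}) and proves it to be optimal (Theorem~\ref{t.sharp}). There we also show that, unless $\mathrm{P}=\mathrm{NP}$, no efficiently checkable criterion exists for general ordered systems (Theorem~\ref{t.hard}).

\section{Fundamental notions}
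An \emph{ordered system} $(\cF,\preceq)$ is a partially ordered family of $m$ non-empty sets whose union is a finite set $N$. For $X\subseteq N$ and $F\in\cF$, we write
$$
\cF(X):=\{G\in\cF\mid G\subseteq X\},\qquad [F):=\{G\in\cF\mid G\succeq F\},
$$
and we let $\cC(X)$ be the family of $\preceq$-maximal members of $\cF(X)$. An \emph{indexing} is a listing $F_1,\ldots,F_m$ of $\cF$ in which $F_i\succ F_j$ implies $i<j$. Words like ``first'' and ``lexicographic'' refer to an indexing.

The first member of $\cF(X)$ lies in $\cC(X)$. Conversely, each $M\in\cC(X)$ is the first member of $\cF(X)$ for some indexing: list $[M)$ before all other sets.

\subsection{The Choquet integral}
A \emph{valuation} is a function $v:\cF\to\R$, and we put $v(\emptyset):=0$. A \emph{capacity} is a non-negative isotone valuation. The \emph{simple function} $\zeta^F$ is the indicator function of $[F)$. Every valuation has a unique expansion $v=\sum_F\beta_F\zeta^F$, and it is a \emph{belief function} if all $\beta_F\geq0$. Separating the positive from the negative coefficients gives $v=v^+-v^-$ with belief functions $v^+,v^-$.

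A \emph{packing} for $f\in\R^N_+$ is a vector $y\in\R_+^\cF$ with $\sum_Fy_F\1_F\leq f$. With the notation $x(S):=\sum_{i\in S}x_i$, linear programming duality gives
\begin{equation}\label{eq.lp}
\begin{split}
v^*(f)&:=\max\{\langle v,y\rangle\mid y\text{ is a packing for }f\}\\
&\phantom{:}=\min\{\langle f,x\rangle\mid x\in\R^N_+,\ x(F)\geq v(F)\ \forall F\in\cF\}.
\end{split}
\end{equation}
The functional $v^*$ is superadditive, since packings can be added. The \emph{Choquet integral} of \cite{FG} is
$$
I_v(f)=\int_\cF f\,dv:=(v^+)^*(f)-(v^-)^*(f)\qquad(f\in\R^N_+).
$$
All integrands in this paper are non-negative. As $I_v$ is positively homogeneous, it is superadditive if and only if it is concave.

\subsection{The Monge algorithm}
Fix an indexing and $f\in\R_+^N$. The \emph{Monge algorithm} (MA) starts from $X=N$, $y=0$ and the residual $c=f$, and repeats the following steps while $\cF(X)\neq\emptyset$:
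\begin{itemize}
\item[(M1)] Take the first member $M$ of $\cF(X)$ and some $p\in M$ with $c_p$ minimal.
\item[(M2)] Set $y_M\leftarrow c_p$, $c\leftarrow c-y_M\1_M$ and $X\leftarrow X\setminus\{p\}$.
\end{itemize}
We denote the output by $y^f$, and the unit vector of $M$ in $\R^\cF$ by $\chi_M$.

\begin{lemma}\label{l.lex}
The vector $y^f$ is the lexicographically maximal packing for $f$. It is a continuous and piecewise linear function of $f$, and it is integral if $f$ is. If $f$ vanishes outside $X$ and $M$ is the first member of $\cF(X)$, then
\begin{equation}\label{eq.shift}
y^{f+t\1_M}=y^f+t\chi_M\quad\mbox{for all $t\geq0$.}
\end{equation}
\end{lemma}
\begin{proof}
The lexicographically maximal packing is found by scanning $F_1,\ldots,F_m$ and giving each set the minimum of the current residual on it. MA does the same, because it selects sets in increasing order of index and skips only sets that contain an element of residual zero. The other assertions are immediate from the scan.
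\end{proof}

\section{Monge systems}
For sets $G,H,M\subseteq N$, put
$$
G*_MH:=(G\cap H)\cup\big((G\cup H)\setminus M\big).
$$
This is the set on which $\1_G+\1_H-\1_M$ is positive. We call $(\cF,\preceq)$ a \emph{Monge system} if the following \emph{exchange properties} hold for all $F,G,H,M\in\cF$:
\begin{itemize}
\item[(X1)] If $M\in\cC(M\cup G)$ and $G\not\preceq M$, then $G\setminus M$ contains a member of $[G)$.
\item[(X2)] If $M\in\cC(M\cup G\cup H)$ and $G,H,M\in[F)$, then $G*_MH$ contains a member of $[F)$.
\end{itemize}

\subsection{Valuations with values $0$ and $1$}
We first decide when MA is optimal for a single valuation with values in $\{0,1\}$.

\begin{lemma}\label{l.01}
Fix an indexing, and let $u$ be the indicator function of a subfamily $\cU\subseteq\cF$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\langle u,y^f\rangle=u^*(f)$ for all $f\in\R_+^N$.
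\item[(b)] $\langle u,y^f\rangle=u^*(f)$ for all $f\in\{0,1,2\}^N$.
\item[(c)] For all $G,H\in\cU$ and $M\in\cF$:
\begin{itemize}
\item[(c1)] if $M\notin\cU$ is first in $\cF(M\cup G)$, then $G\setminus M$ contains a member of $\cU$;
\item[(c2)] if $M\in\cU$ is first in $\cF(M\cup G\cup H)$, then $G*_MH$ contains a member of $\cU$.
\end{itemize}
\end{itemize}
In this case, $u^*(f)$ is the minimum of $f(T)$ over the sets $T\subseteq N$ that meet every member of $\cU$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b). In the situation of (c1), take $g=\1_{G\setminus M}$. In that of (c2), take $g=\max(\1_G+\1_H-\1_M,0)$. Then $f:=g+\1_M$ lies in $\{0,1,2\}^N$ and dominates $\1_G$, respectively $\1_G+\1_H$. In both cases, therefore, $u^*(f)\geq u(M)+1$. Since $y^f=y^g+\chi_M$ by (\ref{eq.shift}), we get $\langle u,y^g\rangle\geq1$. So the support of $g$ contains a member of $\cU$, which is (c).

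\medskip
Now assume (c). Suppose that MA, on input $f$, selects $M_1,\ldots,M_k$ and $p_1,\ldots,p_k$, and let $X_j:=N\setminus\{p_1,\ldots,p_{j-1}\}$.

\medskip
\textsc{Claim:} For $j=k+1,k,\ldots,1$, there is a set $T_j\subseteq\{p_j,\ldots,p_k\}$ that meets every member of $\cU$ contained in $X_j$ and satisfies $|T_j\cap M_i|=u(M_i)$ for all $i\geq j$.

\medskip
As $\cF(X_{k+1})=\emptyset$, we may start with $T_{k+1}=\emptyset$. Suppose $T=T_{j+1}$ has been found, and write $M=M_j$ and $p=p_j$. The set $M$ is first in $\cF(Y)$ whenever $M\subseteq Y\subseteq X_j$, so (c) applies to all $G,H\in\cU$ contained in $X_j$. Moreover,
\begin{equation}\label{eq.free}
W:=X_j\setminus(T\cup\{p\})\quad\mbox{contains no member of $\cU$.}
\end{equation}
For $a=p_i\in T$, put $G_a:=M_i$. Since $a\in T\cap M_i$, the induction hypothesis gives
$$
G_a\in\cU,\qquad G_a\subseteq X_j,\qquad G_a\cap(T\cup\{p\})=\{a\}.
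$$

\emph{Case 1: $M\notin\cU$.} Take $T_j=T$. If there were some $a\in T\cap M$, we would have $G_a\setminus M\subseteq W$. If some $G\in\cU$ contained in $X_j$ missed $T$, we would have $G\setminus M\subseteq W$. By (c1), both contradict (\ref{eq.free}).

\emph{Case 2: $M\in\cU$ and $T\cap M=\emptyset$.} Take $T_j=T\cup\{p\}$. This works by (\ref{eq.free}) and because $p\notin M_i$ for $i>j$.

\emph{Case 3: $M\in\cU$ and there is some $a\in T\cap M$.} Take $T_j=T$. If this choice fails, then $T\cap M$ has a second element $b$, or some $H\in\cU$ contained in $X_j$ misses $T$. In the former event put $H:=G_b$. In both events, $H\cap T\subseteq M\setminus\{a\}$. Hence neither $G_a\cap H$ nor $(G_a\cup H)\setminus M$ meets $T\cup\{p\}$. So $G_a*_MH\subseteq W$, and (c2) contradicts (\ref{eq.free}). This proves the Claim.

\medskip
Every $p_i$ has final residual zero. Consequently,
$$
f(T_1)=\sum_{i=1}^k y^f_{M_i}\,|T_1\cap M_i|=\langle u,y^f\rangle.
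$$
The vector $\1_{T_1}$ is feasible for the minimum in (\ref{eq.lp}) with $v=u$. Thus $y^f$ and $\1_{T_1}$ are both optimal, which proves (a) and the last assertion.
\end{proof}

\begin{remark}
Building a dual solution backwards along the greedy sequence is the second phase of the algorithms in \cite{FP,fra}. The point of Lemma~\ref{l.01} is that the evidently necessary conditions (c) already make this phase succeed.
\end{remark}

\subsection{The characterization}
\begin{theorem}\label{t.monge}
For an arbitrary ordered system $(\cF,\preceq)$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $(\cF,\preceq)$ is a Monge system.
\item[(ii)] For some indexing, $\int_\cF f\,d\zeta^F=\langle\zeta^F,y^f\rangle$ for all $F\in\cF$ and $f\in\{0,1,2\}^N$.
\item[(iii)] For some indexing, $\int_\cF f\,dv=\langle v,y^f\rangle$ for all $v$ and all $f\in\R^N_+$.
\item[(iv)] The functional $v\mapsto\int_\cF f\,dv$ is linear for every $f\in\R_+^N$.
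\item[(v)] For every indexing, $\int_\cF f\,dv=\langle v,y^f\rangle$ for all $v$ and all $f\in\R^N_+$.
\end{itemize}
In particular, these statements can be decided in time polynomial in $m$ and $|N|$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Take any indexing and $\cU=[F)$. If $G\in\cU$ and $M\notin\cU$, then $G\not\preceq M$ and $[G)\subseteq\cU$. So (X1) gives (c1), while (X2) gives (c2). Now apply Lemma~\ref{l.01}.

(ii) $\Rightarrow$ (iii). By Lemma~\ref{l.01}, $y^f$ is an optimal packing for all simple functions at once, for every $f\in\R_+^N$. It is therefore optimal for $v^+$ and for $v^-$, and (iii) follows by subtraction (as in \cite[Theorem~1]{FG}).

(iii) $\Rightarrow$ (iv) holds because $y^f$ does not depend on $v$.

(iv) $\Rightarrow$ (v). Let $y$ be a packing for $f$ that is optimal for $\sum_F\zeta^F$. By linearity, $\sum_F\langle\zeta^F,y\rangle=\sum_F(\zeta^F)^*(f)$. Hence $y$ is optimal for each $\zeta^F$, and $\int_\cF f\,dv=\langle v,y\rangle$ for all $v$. Take any indexing, and suppose that $F$ is the first set on which $y$ and $y^f$ differ. Then $y^f_F>y_F$, and all other members of $[F)$ come before $F$. This gives $\langle\zeta^F,y^f\rangle>\langle\zeta^F,y\rangle$, which is impossible. So $y=y^f$.

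(v) $\Rightarrow$ (i). Given $M$, use an indexing that lists $[M)$ first, and apply Lemma~\ref{l.01}. Condition (c1) for $\cU=[G)$ yields (X1), and (c2) for $\cU=[F)$ yields (X2).

Finally, each exchange property involves at most five members of $\cF$.
\end{proof}

Lemma~\ref{l.01} also extends the classical formula $\int f\,dv=\sum_F\beta_F\min_{i\in F}f_i$.

\begin{corollary}
On a Monge system, every valuation $v=\sum_F\beta_F\zeta^F$ satisfies
$$
\int_\cF f\,dv=\sum_{F\in\cF}\beta_F\min\{f(T)\mid T\subseteq N\text{ meets every member of }[F)\}.
$$
\end{corollary}

\begin{example}
The value $2$ in (ii) is needed. Consider the chain $124\succ134\succ234$. All its members contain the element $4$, so MA is optimal for every simple function when $f\in\{0,1\}^N$. But (X2) fails, since $134*_{124}234=34$.
\end{example}

\subsection{Essential sets}
Call $F\in\cF$ \emph{essential} if $F\in\cC(F)$, and let $\cE$ be the family of essential sets. The members of any $\cC(X)$ are essential. Hence MA selects only essential sets, and the scan in Lemma~\ref{l.lex} may be restricted to $\cE$.

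\begin{lemma}\label{l.ess}
Let $(\cF,\preceq)$ be a Monge system, $X\subseteq N$ and $C\in\cC(X)$. Then every essential $G\subseteq X$ that meets $C$ satisfies $G\preceq C$. If $f\geq0$ vanishes outside $X$, then
\begin{equation}\label{eq.peel}
I_v(f+t\1_C)=I_v(f)+t\,v(C)\quad\mbox{for all $t\geq0$.}
\end{equation}
In particular, $I_v(\1_F)=v(F)$ for all $F\in\cE$.
\end{lemma}
\begin{proof}
If $G\not\preceq C$, then (X1) provides a proper subset of $G$ in $[G)$, so $G$ is not essential. For (\ref{eq.peel}), choose an indexing in which $C$ is first in $\cF(X)$, and use (\ref{eq.shift}) and Theorem~\ref{t.monge}(v).
\end{proof}

\section{Intersection systems}
An ordered system is \emph{consecutive} if $F\preceq G\preceq H$ implies $F\cap H\subseteq G$. Following \cite{FG}, a consecutive system is an \emph{intersection system} if it satisfies:
\begin{itemize}
\item[(IS0)] Any two intersecting $G,H\in\cF$ have a common upper bound in $\cF(G\cup H)$.
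\item[(IS1)] For all $F\in\cF$ and $G,H\in[F)$, there are $G\wedge H,G\vee H\in\cF(G\cup H)$ with $F\preceq G\wedge H\preceq G,H\preceq G\vee H$.
\end{itemize}
Theorem~\ref{t.monge} contains \cite[Theorem~3]{FG} and supplies a converse to \cite[Theorem~2]{FG}:

\begin{corollary}
Every intersection system is a Monge system. A containment order $(\cF,\subseteq)$ is a Monge system if and only if $\cF$ is \emph{weakly union-closed}, \emph{i.e.}, contains the union of any two intersecting members.
\end{corollary}
\begin{proof}
In the situation of (X1), axiom (IS0) forces $G\cap M=\emptyset$, so $G$ itself will do. In that of (X2), axiom (IS1) forces $G,H\preceq M$. Consecutiveness then gives $(G\wedge H)\cap M\subseteq G\cap H$, whence $G\wedge H\subseteq G*_MH$.

A weakly union-closed family is an intersection system (take $G\wedge H=F$ and $G\vee H=G\cup H$). Conversely, let $(\cF,\subseteq)$ be a Monge system, and let $G,H\in\cF$ intersect. Choose $C\in\cC(G\cup H)$ with $C\supseteq H$. All sets are essential here, so Lemma~\ref{l.ess} gives $C\supseteq G$. Thus $G\cup H=C\in\cF$.
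\end{proof}

\subsection{Domains}
For the rest of this section, $(\cF,\preceq)$ is an intersection system. The \emph{domain} of $M\in\cE$ is
$$
D(M):=\bigcup\{G\in\cE\mid G\preceq M\}.
$$
Consecutiveness yields
\begin{equation}\label{eq.trace}
H\cap D(G)\subseteq G\quad\mbox{whenever $G\in\cE$ and $G\preceq H$.}
\end{equation}
Call $X\subseteq N$ \emph{closed} if $D(G)\subseteq X$ for every essential $G\subseteq X$. Clearly $N$ is closed.

\begin{lemma}\label{l.domain}
(a) If $X$ is closed, the domains $D(C)$ with $C\in\cC(X)$ are pairwise disjoint, and every $f\geq0$ that vanishes outside $X$ satisfies
\begin{equation}\label{eq.split}
I_v(f)=\sum_{C\in\cC(X)}I_v(f\cdot\1_{D(C)}).
\end{equation}
(b) If $M\in\cE$, then $\cC(D(M))=\{M\}$, and $D(M)\setminus S$ is closed for every $S\subseteq M$.
\end{lemma}
\begin{proof}
We start with an observation: if $C\in\cC(X)$ and $D(C)\subseteq X$, then every $K\in\cF(X)$ that meets $D(C)$ satisfies $K\preceq C$. Indeed, $K$ meets an essential $G\preceq C$, and (IS0) gives some $J\in\cF(X)$ above $K$ and $G$. By (IS1), the sets $J,C\in[G)$ have a common upper bound in $\cF(X)$, which must be $C$.

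(a) Suppose $D(C')$ meets $D(C)$, where $C,C'\in\cC(X)$. Then some essential $K\preceq C'$ meets $D(C)$. Since $K\subseteq X$, we obtain $K\preceq C$. By (IS1), $C$ and $C'$ have a common upper bound in $\cF(X)$, so $C=C'$. Each essential subset of $X$ thus lies in one of the pairwise disjoint sets $D(C)$. The scan treats these sets independently, which proves (\ref{eq.split}).

(b) If $K\succeq M$ and $K\subseteq D(M)$, then $K\subseteq M$ by (\ref{eq.trace}), and so $K=M$. Hence $M\in\cC(D(M))$, and the observation shows that all members of $\cF(D(M))$ lie below $M$. For an essential $G\subseteq D(M)\setminus S$, we thus have $D(G)\subseteq D(M)$, and (\ref{eq.trace}) gives $D(G)\cap S\subseteq G\cap S=\emptyset$.
\end{proof}

\subsection{Local supermodularity}
Let $M\in\cE$, and let $p,q$ be distinct elements of $M$. We associate with them:
\begin{itemize}
\item the member $A$ of $\cC(D(M)\setminus\{p\})$ that contains $q$ (or $A=\emptyset$ if there is none);
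\item the member $B$ of $\cC(D(M)\setminus\{q\})$ that contains $p$ (or $B=\emptyset$ if there is none);
\item the family $\cL:=\cC(D(M)\setminus\{p,q\})$ and its union $R$;
\item the weighting $h:=\1_{A\cap R}+\1_{B\cap R}+\1_{R\setminus M}$.
\end{itemize}
By Lemma~\ref{l.domain}, $A$ and $B$ are well-defined and the members of $\cL$ are pairwise disjoint. We call $v$ \emph{locally supermodular} if, for all such $M,p,q$,
\begin{equation}\label{eq.local}
v(M)+\langle v,y^h\rangle\;\geq\;v(A)+v(B)+\sum_{L\in\cL}v(L).
\end{equation}
These are at most $\sum_{M\in\cE}\binom{|M|}{2}$ linear inequalities. Their coefficients are integers, and each inequality is obtained with one run of MA.

\begin{theorem}\label{t.local}
Let $v$ be an arbitrary valuation on an intersection system. Then $f\mapsto\int_\cF f\,dv$ is superadditive on $\R_+^N$ if and only if $v$ is locally supermodular.
\end{theorem}

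\begin{proof}
Write $I=I_v$, and regard vectors in $\R^X$ as vectors in $\R^N$ that vanish outside $X$. Say that $I$ is \emph{concave on $X$} if it is concave on $\R_+^X$. By (\ref{eq.split}), $I$ is concave on a closed set $X$ if it is concave on $D(C)$ for all $C\in\cC(X)$. By induction along $\preceq$, it therefore suffices to prove the following.

\medskip
\textsc{Claim:} Let $M\in\cE$, and let $I$ be concave on $D(G)$ for all essential $G\prec M$. Then $I$ is concave on $D:=D(M)$ if and only if (\ref{eq.local}) holds for all distinct $p,q\in M$.

\medskip
By the hypothesis and Lemma~\ref{l.domain}(b), $I$ is concave on $D\setminus S$ for every non-empty $S\subseteq M$. The cones
$$
Q_p:=\{f\in\R_+^D\mid f_p\leq f_i\ \forall i\in M\}\qquad(p\in M)
$$
cover $\R_+^D$. On $Q_p$, equation (\ref{eq.peel}) gives $I(f)=f_pv(M)+I(f-f_p\1_M)$, and $f-f_p\1_M$ vanishes at $p$. So $I$ is concave on each $Q_p$. It remains to examine the walls $Q_p\cap Q_q$.

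Fix $p\neq q$ in $M$, and put $Z:=D\setminus\{p,q\}$. Call $g\in\R^Z$ \emph{regular} if it is strictly positive on $Z$ and the restriction of $I$ to $\R_+^Z$ agrees near $g$ with a linear function $\langle x,\cdot\rangle$, where $x\in\R^Z$. Let $\cX$ be the finite set of these gradients $x$ (so $\cX=\{0\}$ if $Z=\emptyset$). Since $I$ is concave and piecewise linear on $\R_+^Z$, we have
\begin{equation}\label{eq.min}
\langle v,y^h\rangle=I(h)=\min_{x\in\cX}\langle x,h\rangle.
\end{equation}
By (\ref{eq.peel}) and (\ref{eq.split}), each $x\in\cX$ satisfies $x(L)=v(L)$ for all $L\in\cL$ and vanishes outside $\bigcup_{L\in\cL}D(L)$.

The wall $Q_p\cap Q_q$ consists of the points $t\1_M+g$ with $t\geq0$ and $g\in\R_+^Z$. Call such a point regular if $t>0$ and $g$ is regular. Let $f\in\R^D$ be close to a regular point with gradient $x$, and suppose $f_p\leq f_q$. We use (\ref{eq.peel}) to subtract $f_p\1_M$ from $f$. If $A\neq\emptyset$, we use it again to subtract $(f_q-f_p)\1_A$. If $A=\emptyset$, then by (\ref{eq.trace}) the element $q$ lies in no $D(C)$ with $C\in\cC(D\setminus\{p\})$, so (\ref{eq.split}) allows us to replace the $q$-coordinate by zero. In both cases, a vector of $\R_+^Z$ close to $g$ remains. With
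$$
\mu:=v(M)-x(M),\qquad\alpha:=v(A)-x(A),\qquad\alpha':=v(B)-x(B),
$$
we obtain $I(f)=\langle x,f\rangle+\mu f_p+\alpha(f_q-f_p)$. The case $f_q\leq f_p$ is symmetric. Near the regular point, therefore,
$$
I(f)=\langle x,f\rangle+\alpha'f_p+\alpha f_q+(\mu-\alpha-\alpha')\min\{f_p,f_q\}.
$$
So $I$ is concave near this point if and only if $\mu-\alpha-\alpha'\geq0$.

Next, each of $M,A,B$ meets $D(L)$ only within $L$, for every $L\in\cL$. For $M$, this is (\ref{eq.trace}). For $A$, choose $C\in\cC(D\setminus\{p\})$ with $L\preceq C$. If $A$ meets $D(L)\subseteq D(C)$, then $A=C$ by Lemma~\ref{l.domain}(a), and (\ref{eq.trace}) applies again. The same argument works for $B$. It follows that
$$
x(A)+x(B)-x(M)=x(A\cap R)+x(B\cap R)-x(M\cap R)=\langle x,h\rangle-x(R),
$$
and hence
$$
\mu-\alpha-\alpha'=v(M)+\langle x,h\rangle-v(A)-v(B)-\sum_{L\in\cL}v(L).
$$
In view of (\ref{eq.min}), inequality (\ref{eq.local}) says precisely that $I$ is concave near every regular point of $Q_p\cap Q_q$. In particular, it is necessary.

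Conversely, assume (\ref{eq.local}) for all pairs in $M$. The non-regular points of the walls lie in finitely many subspaces of $\R^D$ of codimension at least two. So every segment in $\R_+^D$ is a limit of segments in $\R_+^D$ that meet the walls in regular points only. Along these segments, $I$ is locally concave and hence concave. By continuity, $I$ is concave on $D$.
\end{proof}

\begin{remark}
Testing concavity across walls is a standard device in the theory of regular triangulations \cite{DRS}. The geometric view of dual greedy algorithms is developed by Hirai \cite{hir}. What is specific to intersection systems is (\ref{eq.min}), which merges the possibly exponentially many conditions along $Q_p\cap Q_q$ into one.
\end{remark}

\begin{example}
The intersection system of \cite[Example~1]{FG} has the cover relations
\begin{gather*}
6\prec45,236,16;\qquad 45\prec234,15;\qquad 236\prec234,126;\\
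16\prec15,126;\qquad 234,15,126\prec12.
\end{gather*}
All sets except $126$ are essential. By Theorem~\ref{t.local}, $I_v$ is superadditive if and only if
\begin{align*}
v(12)+v(45)&\geq v(234)+v(15), & v(234)&\geq v(45)\geq0,\\
v(234)+v(6)&\geq v(45)+v(236), & v(236)&\geq v(6),\\
v(15)+v(6)&\geq v(45)+v(16), & v(16)&\geq v(6).
\end{align*}
\end{example}

\subsubsection{Ordering by containment}
If $\cF$ is weakly union-closed and ordered by containment, then $D(M)=M$, and each $L\in\cL$ is contained in or disjoint from each of $A$ and $B$. So (\ref{eq.local}) reads
$$
v(M)+\sum_{L\in\cL,\ L\subseteq A\cap B}v(L)\;\geq\;v(A)+v(B)+\sum_{L\in\cL,\ L\cap(A\cup B)=\emptyset}v(L).
$$
This special case should be compared with the supermodularity criterion for communication structures in \cite{FGH}. For $\cF=2^N\setminus\{\emptyset\}$, it becomes
$$
v(M)+v(M\setminus\{p,q\})\geq v(M\setminus\{p\})+v(M\setminus\{q\}).
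$$
None of these classical inequalities is redundant \cite{KVV}. Hence the number of inequalities in Theorem~\ref{t.local} cannot be lowered in general.

\begin{remark}
The sufficient condition of \cite[Theorem~4]{FG} asks for $v(F\wedge G)+v(F\vee G)\geq v(F)+v(G)$ with a single lower bound $F\wedge G$. It is not necessary, even for capacities. On the connected vertex sets of the cycle $1,2,3,4$, the belief function $v(F)=|F|$ violates it for $F=123$ and $G=134$.
\end{remark}

\section{Superadditivity in general}
\subsection{Sums of indicator functions}
For a valuation $v$ and an integer $k\geq1$, consider the property
$$
(\mathrm{P}_k)\qquad I_v(\1_{S_1}+\cdots+\1_{S_k})\geq I_v(\1_{S_1})+\cdots+I_v(\1_{S_k})\quad\mbox{for all $S_1,\ldots,S_k\subseteq N$.}
$$
Empty sets are allowed, so $(\mathrm{P}_{k+1})$ implies $(\mathrm{P}_k)$. In the classical model, $(\mathrm{P}_2)$ is the supermodular inequality.

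\begin{theorem}\label{t.test}
Let $v$ be a valuation on a Monge system, and let $r:=\max_{F\in\cF}|F|$.
\begin{itemize}
\item[(a)] $I_v$ is superadditive if and only if $(\mathrm{P}_r)$ holds.
\item[(b)] If the system is consecutive, $I_v$ is superadditive if and only if $(\mathrm{P}_2)$ holds.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we use a lexicographic exchange argument, of the kind found in \cite{FG} and in the theory of test sets \cite{stu}. Fix an indexing. Let $\cG$ consist of $\cE$, followed by the singletons that are not in $\cF$. Then $\cG$ contains all singletons. Put $\bar v(S):=I_v(\1_S)$, which equals $v(S)$ on $\cE$ and $0$ on the added singletons.

A \emph{decomposition} of $f\in\R_+^N$ is a vector $z\in\R_+^\cG$ with $\sum_Sz_S\1_S=f$. The lexicographically maximal decomposition $z^f$ is $y^f$, completed by the final residuals. So $I_v(f)=\langle\bar v,z^f\rangle$. Since decompositions can be added, it suffices to show that $z^f$ maximizes $\langle\bar v,\cdot\rangle$ over the decompositions of $f$. Let $z$ be the lexicographically maximal maximizer, and suppose $z\neq z^f$.

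Call a non-empty subfamily $\cS$ of the support of $z$ \emph{bad} if the first member of $\cG$ contained in $\bigcup\cS$ does not belong to $\cS$. For a bad $\cS$ and $g:=\sum_{S\in\cS}\1_S$, the vector $z+\varepsilon(z^g-\sum_{S\in\cS}\chi_S)$ is a lexicographically larger decomposition of $f$ when $\varepsilon>0$ is small. It cannot be a maximizer. Hence
\begin{equation}\label{eq.bad}
I_v\Big(\sum_{S\in\cS}\1_S\Big)<\sum_{S\in\cS}I_v(\1_S)\quad\mbox{for every bad $\cS$.}
\end{equation}

A bad family exists. Indeed, let $M_0$ be the first set on which $z$ and $z^f$ differ. Then $z_{M_0}<z^f_{M_0}$, so the sets after $M_0$ in the support of $z$ cover $M_0$ and form a bad family.

Choose a minimal bad family $\cS$, and let $M$ be the first member of $\cG$ contained in $\bigcup\cS$. An added singleton is not covered by later sets. So $M$ lies in $\cE$ and is the first member of $\cF(\bigcup\cS)$. Every subfamily of $\cS$ that covers $M$ is bad. Thus $\cS$ is a minimal cover of $M$, and $|\cS|\leq|M|\leq r$. Now (\ref{eq.bad}) contradicts $(\mathrm{P}_r)$, which proves (a).

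For (b), suppose that two distinct sets $S,T\in\cS$ intersect. By minimality of the cover, neither is a singleton and both meet $M$. By $(\mathrm{P}_2)$ and (\ref{eq.bad}), the pair $\{S,T\}$ is not bad. So one of them, say $T$, is first in $\cF(S\cup T)$. Lemma~\ref{l.ess} gives $S\preceq T\preceq M$, and consecutiveness gives $S\cap M\subseteq T$, contrary to minimality. The members of $\cS$ are therefore pairwise disjoint. But then repeated use of $(\mathrm{P}_2)$ contradicts (\ref{eq.bad}).
\end{proof}

\subsection{Two systems associated with a graph}
Let $(V,E)$ be a simple graph with $V=\{1,\ldots,s\}$ and $s\geq2$. Let $w\in\R_+^V$ and $\kappa\geq0$. We define the pairwise disjoint \emph{upper sets} and their values by
\begin{align*}
U_e&:=\{(i,e),(j,e)\}, & v(U_e)&:=w_i+w_j\qquad(e=ij\in E),\\
U_0&:=\{(i,0)\mid i\in V\}, & v(U_0)&:=\kappa.
\end{align*}
Let $N_i$ be the set of all these pairs with first coordinate $i$. We add further sets in two ways.
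\begin{itemize}
\item The system $\cF_1$ has the further sets $G_i:=N_i$, with $v(G_i):=w_i$. Its only strict relations are $G_i\prec U$ for the upper sets $U$ that meet $G_i$.
\item The system $\cF_2$ has new elements $o,c_1,\ldots,c_s$ and the further sets $K_i:=\{o,c_i\}$ and $G_i:=N_i\cup K_i$. Their values are $v(K_i):=\sum_{j>i}w_j$ and $v(G_i):=w_i+v(K_i)$. The order is linear, with the sets $U_e$ on top, followed by
$$
U_0\succ G_1\succ K_1\succ G_2\succ K_2\succ\cdots\succ G_s\succ K_s.
$$
\end{itemize}
Clearly $\cF_1$ is consecutive and satisfies (IS0), while $\cF_2$ satisfies (IS0) and (IS1). Recall that $S\subseteq V$ is \emph{stable} if it contains no edge.

\begin{lemma}\label{l.graph}
Both $\cF_1$ and $\cF_2$ are Monge systems. On each of them, $I_v$ is superadditive if and only if $w(S)\leq\kappa$ for all stable sets $S$.
\end{lemma}

\begin{proof}
In both systems, incomparable sets are disjoint, which gives (X1). In (X2), if $G\cap M\subseteq H$, then $G\subseteq G*_MH$ and we are done. The same holds with $G$ and $H$ interchanged. So assume that neither of $G\cap M$ and $H\cap M$ contains the other. Then $G,H\prec M$. In $\cF_2$, the sets strictly below $G_i$ or $K_i$ meet that set in $\{o\}$ or $K_i$, and these are nested. In both systems, therefore, $M$ is an upper set and $\{G,H\}=\{G_i,G_j\}$ with $i<j$. In $\cF_1$, these two sets have no common lower bound. In $\cF_2$, we have $K_i\subseteq G_i\setminus M$ and $K_i\succ G_j\succeq F$. So (X2) holds.

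From now on, terms involving $K_i$ are to be omitted for $\cF_1$. We index the upper sets first.

Let $I_v$ be superadditive and $S$ stable. Put $Y:=\{(i,0)\mid i\notin S\}$ and $f:=\1_Y+\sum_{i\in S}\1_{G_i}$. No $U_e$ lies in the support of $f$, and the scan gives $y^f=\chi_{U_0}+\sum_{i\in S}\chi_{K_i}$. The sets $G_i$ are essential, and $I_v(\1_Y)\geq0$ because $v\geq0$. Hence
$$
\kappa+\sum_{i\in S}v(K_i)=I_v(f)\geq\sum_{i\in S}v(G_i),
$$
which means $w(S)\leq\kappa$.

For the converse, consider a packing $y$ for some $f$ and an upper set $U$ with $y_U<\min_Uf$. Put
$$
S_U:=\{i\in V\mid y_{G_i}>0,\ G_i\cap U\neq\emptyset\}.
$$
Each element of $U$ lies in exactly one other member of the system, which is some $G_i$. So, for small $\varepsilon>0$,
\begin{equation}\label{eq.move}
y+\varepsilon\Big(\chi_U+\sum_{i\in S_U}(\chi_{K_i}-\chi_{G_i})\Big)
\end{equation}
is a lexicographically larger packing. Its $v$-value differs from that of $y$ by $\varepsilon(v(U)-w(S_U))$.

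Assume now that $w(S)\leq\kappa$ for all stable $S$, and let $y$ be the lexicographically maximal packing that attains $v^*(f)$. For $U=U_e$, the move (\ref{eq.move}) loses nothing. Hence $y_{U_e}=\min_{U_e}f$ for all $e\in E$. So each $U_e$ exhausts one of its two elements, and $S_{U_0}$ is stable. The move then loses nothing for $U_0$ either, and $y_{U_0}=\min_{U_0}f$. Thus $y$ agrees with $y^f$ on all upper sets. On the other sets, $v$ agrees with the belief function $b:=\sum_iw_i\zeta^{G_i}$. Theorem~\ref{t.monge} now gives
\begin{equation}\label{eq.last}
\langle v,y^f-y\rangle=\langle b,y^f-y\rangle\geq0.
\end{equation}
So $I_v=v^*$, which is superadditive.
\end{proof}

\subsection{Sharpness}
Our first conclusion is that Theorem~\ref{t.test}(a) is optimal. In particular, no fixed $(\mathrm{P}_k)$ characterizes superadditivity on all ordered systems.

\begin{theorem}\label{t.sharp}
For every $r\geq3$, there is a linearly ordered Monge system with $\max_F|F|=r$ and a valuation $v$ such that $(\mathrm{P}_{r-1})$ holds, but $I_v$ is not superadditive.
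\end{theorem}
\begin{proof}
Take $\cF_2$ with $s=r$, $E=\emptyset$, $w\equiv1$ and $\kappa=r-1$. Then $|U_0|=r$ and $|G_i|=3$. By Lemma~\ref{l.graph}, $I_v$ is not superadditive.

Let $f=\sum_{j=1}^{r-1}\1_{S_j}$. The sum of the outputs of MA for the $\1_{S_j}$ is an integral packing for $f$ of value $\sum_jI_v(\1_{S_j})$. Since $f_o\leq r-1$ and every $G_i$ contains $o$, each integral packing for $f$ has $|S_{U_0}|\leq r-1=\kappa$. So we can repeat the move (\ref{eq.move}) with $\varepsilon=1$, without loss, until we reach a packing $y$ with $y_{U_0}=\min_{U_0}f$. Then (\ref{eq.last}) applies and yields $I_v(f)\geq\langle v,y\rangle\geq\sum_jI_v(\1_{S_j})$.
\end{proof}

Our second conclusion is that Theorem~\ref{t.local} has no counterpart once (IS1) or consecutiveness is given up. We assume that the sets, the order and the rational values of $v$ are listed explicitly.

\begin{theorem}\label{t.hard}
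It is coNP-complete to decide whether a valuation on an ordered system has a superadditive Choquet integral. This remains true for
\begin{itemize}
\item[(a)] capacities on consecutive Monge systems that satisfy (IS0);
\item[(b)] valuations on linearly ordered Monge systems, which satisfy (IS0) and (IS1).
\end{itemize}
Moreover, for every $t\geq1$, both classes of systems have a member with $m+|N|=O(t)$ on which the valuations with a superadditive integral cannot be described by fewer than $2^t$ linear inequalities in $v$.
\end{theorem}
\begin{proof}
Put $P:=(v^+)^*$ and $Q:=(v^-)^*$. Superadditivity fails if and only if there are $f,g\geq0$ with
$$
P(f+g)+Q(f)+Q(g)<Q(f+g)+P(f)+P(g).
$$
As a certificate, take optimal vertices of the minimization problems (\ref{eq.lp}) for the three terms on the left. They have polynomial size and provide linear upper bounds for these terms. Replace the three terms on the right by the values of variable packings. The existence of $f$, $g$ and packings that satisfy the resulting strict inequality can be checked by linear programming, and it proves that superadditivity fails. So the problem lies in coNP.

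For hardness, take $w\equiv1$ and an integer $\kappa\geq1$ in Lemma~\ref{l.graph}. Then $v$ is a capacity on $\cF_1$. On both systems, $I_v$ fails to be superadditive if and only if the graph has a stable set with more than $\kappa$ vertices. Deciding this is NP-complete \cite{kar}.

Finally, let the graph consist of $t$ disjoint edges, and let $\kappa=1$. Since $v$ depends affinely on $w$, any linear description of superadditivity restricts to a description of
$$
\{w\in\R_+^V\mid w(S)\leq1\text{ for all stable }S\}
$$
within $\R_+^V$. There are $2^t$ maximal stable sets $S$. For each of them, the point with $w_i=1/t$ on $S$ and $w_i=1/(2t)$ elsewhere is strictly positive and is tight for $S$ only. So this polytope has $2^t$ facets that meet the open orthant, and each needs an inequality of its own.
\end{proof}

\end{document}
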